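\documentclass[11pt]{article}
\usepackage[margin=1.03in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\UU}{\mathrm U}
\newcommand{\BSU}{B\mathrm{SU}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Tel}{\operatorname{Tel}}
\newcommand{\hofib}{\operatorname{hofib}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Bun}{\mathcal B}
\newcommand{\Com}{\mathcal C}
\newcommand{\FAB}{\mathrm{FAB}_{\mathrm{st}}}
\newcommand{\units}{\mathcal U_{\mathrm{SU}}}
\title{Embedded matrix-algebra bundles,\\ B\'ezout's identity and tensor units}
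\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Bundles of matrix algebras embedded with coprime multiplicity in a trivial matrix bundle are stably classified by $\BSU_\otimes$. We give a short proof of this theorem of Ershov, for all finite CW complexes and all coprime towers of matrix Grassmannians in which both ranks grow. The classifying unit is a single fraction in integral $K$-theory, and B\'ezout's identity also supplies the necessary nullhomotopies. The proof uses no localization, Bott periodicity or Postnikov sections. At fixed core rank, we derive the UHF criterion for embeddability from an Eilenberg swindle and identify the corresponding homotopy fibre without the Dadarlat--Pennig theorem.
\end{abstract}

\section{Introduction}

Let an $M_k$-bundle over $X$ be embedded in the trivial $M_{km}$-bundle, with $k$ and $m$ coprime. The bundle and its commutant are then the endomorphism algebras of special-unitary bundles $V$ and $W$ whose tensor product is trivial. These are Ershov's \emph{floating algebra bundles}. His classification theorem says that their stable classes form the group $[X,\BSU_\otimes]$, and that telescopes of coprime matrix Grassmannians are models of this $H$-space. It is stated in \cite{floating} and proved, with torsion allowed in the base, in \cite[Theorem~3.3]{E}. The invariant is the rank-one class $u$ with $[V]=ku$ and $[W]=mu^{-1}$.

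The proof in \cite{E}, like the parallel one in \cite[Section~2]{bordism}, has three main steps. The class $u$ is glued from its images in $K^0(X)[1/k]$ and $K^0(X)[1/m]$. The homotopy groups of the Grassmannian are computed by Bott periodicity, and $u$ is evaluated on their generators. Postnikov sections then turn this computation into a classification over $X$. We replace these steps by two uses of a relation $ak+bm=1$:
\[
 u=\frac{a[V]+bm}{ak+b[W]},\qquad\qquad g=(g^m)^b\,(g^k)^a .
\]
The first formula gives the invariant in $K^0(X)$ itself (Section~\ref{sec:factors}). In the stable range $u$ determines $V$ and $W$, so the classification needs no homotopy theory of the Grassmannian. The second formula deforms a map $g$ from a sphere to $\SU(km)$ into $\SU(k)\otimes\SU(m)$. This identifies the telescopes without computing their homotopy groups. Section~\ref{sec:stable} completes the proof.

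Several ingredients come from Ershov's work. Lemma~\ref{lem:model}, the comparison of two lifts by a line bundle, the passage through a third pair of ranks and the assembly of the map on the telescope are taken from \cite{E} and proved again here. That paper also builds embeddings by realizing $mu^{-1}$ as a bundle, and has a linear B\'ezout formula for the different relation $m[V]=k[W]$. The closest precursor of our fraction is the observation in \cite[proof of Theorem~1.1]{obstruct} that $[W]$ is invertible modulo $k$, so that $k$ divides $[V]$. That changes of frame in the factors absorb a change of ambient frame is noted over $S^3$ in \cite[Remark~2.3]{bordism}.

Section~\ref{sec:uhf} is not needed for the classification. It proves the two fixed-rank results \cite[Theorems~4.1 and~4.2]{E}. Their proofs in \cite{E}, and the variants in \cite{obstruct,lax}, quote the contractibility of $\Aut(M_{\ell^\infty})$ from \cite[Theorem~2.3]{DP}. We obtain the embedding criterion directly on bundles, and replace the quotation in the homotopy fibre theorem by a short argument with tensor flips.

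\paragraph{Conventions.}
The base $X$ is a finite CW complex. We write $M_s$ for the complex $s\times s$ matrices and $\underline M_s=X\times M_s$. Embeddings preserve the unit and the involution, and spaces of homomorphisms carry the point-norm topology. Vector bundles are Hermitian, and their isomorphisms are made unitary by polar decomposition. A vector bundle is \emph{special-unitary} if $c_1=0$. Besides Whitehead's theorem, the classification uses the following standard facts \cite{Atiyah,Husemoller}.
\begin{enumerate}
\item[(A)] Rank-zero classes in $K^0(X)$ are nilpotent, so rank-one classes are invertible. Since $c_1(xy)=\rk(y)c_1(x)+\rk(x)c_1(y)$, the set
\[
 \units(X)=\{u\in K^0(X):\rk u=1,\ c_1(u)=0\}
\]
is a multiplicative group. The map $u\mapsto u-1$ identifies it with $[X,\BSU]$, and $\BSU_\otimes$ is $\BSU$ with the tensor multiplication, which induces this group law.
\item[(B)] Let $\dim X\le 2s$. Each class of rank $s$ in $K^0(X)$ is represented by a rank-$s$ bundle, unique up to isomorphism. Each map $X\to\SU(n)$ with $n\ge s$ deforms into $\SU(s)$. Both statements come from the $2s$-connectivity of $\UU(s+1)/\UU(s)=\SU(s+1)/\SU(s)=S^{2s+1}$.
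\end{enumerate}

\section{Vector factors and their unit}\label{sec:factors}

Fix coprime positive integers $k,m$ and integers $a,b$ with $ak+bm=1$. An \emph{embedded pair} $P$ of type $(k,m)$ is an $M_k$-bundle $\Bun$, its \emph{core}, with an embedding in $\underline M_{km}$. The commutant, or centralizer, is an $M_m$-bundle $\Com$, and multiplication gives $\Bun\otimes\Com\cong\underline M_{km}$. Two pairs are \emph{isomorphic} if an automorphism of $\underline M_{km}$ carries one core onto the other. This happens exactly when both the cores and the commutants are isomorphic, since two such isomorphisms can be tensored.

We call special-unitary bundles $V,W$ \emph{factors} of $P$ if
\[
 \End(V)\cong\Bun,\qquad \End(W)\cong\Com,\qquad V\otimes W\ \text{is trivial}.
\]
Factors thus determine the pair up to isomorphism. Any special-unitary bundles of ranks $k,m$ with trivial tensor product are factors of a pair, namely $\End(V)\otimes1\subset\End(V\otimes W)\cong\underline M_{km}$.

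Let $\Gr_{k,m}$ be the manifold of unital $*$-subalgebras of $M_{km}$ isomorphic to $M_k$. Every pair of type $(k,m)$ is a pullback of the tautological pair over it.

\begin{lemma}\label{lem:model}
The map $\pi:\SU(km)\to\Gr_{k,m}$, $g\mapsto g(M_k\otimes1)g^{-1}$, is a principal bundle with group $\SU(k)\otimes\SU(m)\cong\SU(k)\times\SU(m)$. The two associated vector bundles are factors of the tautological pair. In particular $\Gr_{k,m}$ is simply connected and every pair has factors.
\end{lemma}
\begin{proof}
All unital copies of $M_k$ are unitarily conjugate, so $\pi$ is onto. An element of the stabilizer acts on $M_k\otimes1$ by an inner automorphism. It therefore has the form $\lambda\,x\otimes y$ with $x\in\SU(k)$, $y\in\SU(m)$ and $\lambda^{km}=1$. This equals $(\lambda^{bm}x)\otimes(\lambda^{ak}y)$, which lies in $\SU(k)\otimes\SU(m)$. If $x\otimes y=1$, then $x$ and $y$ are mutually inverse scalars of order dividing both $k$ and $m$, so both are $1$. For the associated bundles $V,W$, the map $[g,\xi]\mapsto g\xi$ trivializes $V\otimes W$. It carries $\End(V)$ and $\End(W)$ to the tautological core and its commutant.
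\end{proof}

\begin{lemma}[The unit of a pair]\label{lem:unit}
Let $V,W$ be factors of $P$. The equations
\begin{equation}\label{eq:two}
 ku=[V],\qquad [W]\,u=m
\end{equation}
have exactly one solution in $K^0(X)$, namely
\begin{equation}\label{eq:fraction}
 u=\frac{a[V]+bm}{ak+b[W]}\ \in\ \units(X).
\end{equation}
This class $u(P)$ depends only on the isomorphism class of $P$.
\end{lemma}
\begin{proof}
The numerator and denominator have rank one and zero first Chern class, so the fraction lies in $\units(X)$ by (A). Adding $a$ times the first equation to $b$ times the second shows that no other solution is possible. Since $[V][W]=km$, we have
\[
 k\,(a[V]+bm)=[V]\,(ak+b[W]),\qquad
 [W]\,(a[V]+bm)=m\,(ak+b[W]).
\]
Hence the fraction solves \eqref{eq:two}.

Let $V',W'$ be factors of an isomorphic pair, with solution $u'$. The intertwiners $V\to V'$ for an isomorphism $\End(V)\cong\End(V')$ form a line bundle $L$, and $V'\cong V\otimes L$. Taking determinants gives $[L]^k=1$. Thus $\sigma=1+[L]+\dots+[L]^{k-1}$ satisfies $\sigma[L]=\sigma$, and
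\[
 k\sigma\,(u'-u)=\sigma\,([V']-[V])=0 .
\]
So $u'-u$ is killed by a class of rank $k^2$. The same argument with $W,W'$ gives a class of rank $m^2$ that kills $u'^{-1}-u^{-1}$, and hence kills $u'-u$. Some integer combination of these two classes has rank one and is therefore invertible. It follows that $u'=u$.
\end{proof}

For example, in type $(2,3)$ the unit is $(3-[V])/([W]-2)$.

Call types $(k,m)$ and $(k',m')$ \emph{compatible} if $kk'$ and $mm'$ are coprime. For pairs of compatible types, tensoring the embeddings gives a pair $P\otimes P'$ of type $(kk',mm')$ with factors $V\otimes V'$ and $W\otimes W'$. The constant pair $I_{k,m}$ has trivial factors. The pair $P^c$ whose core is the centralizer has factors $W,V$. Uniqueness in \eqref{eq:two} now gives
\begin{equation}\label{eq:rules}
 u(P\otimes P')=u(P)u(P'),\quad u(I_{k,m})=1,\quad
 u(P^c)=u(P)^{-1},\quad u(f^*P)=f^*u(P).
\end{equation}

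\section{Stable classification}\label{sec:stable}

\begin{proposition}\label{prop:range}
If $\dim X\le2\min(k,m)$, then $P\mapsto u(P)$ is a bijection from the isomorphism classes of pairs of type $(k,m)$ onto $\units(X)$.
\end{proposition}
\begin{proof}
Given $u$, use (B) to represent $ku$ and $mu^{-1}$ by bundles $V$ and $W$. They are special-unitary. Their tensor product has class $km$, so it is trivial by (B). They are therefore factors of a pair with unit $u$. Any other pair with unit $u$ has factors in the same two classes. By (B) these factors are isomorphic to $V$ and $W$, so the pairs are isomorphic.
\end{proof}

Let $q_{k,m}:\Gr_{k,m}\to\BSU$ classify the unit of the tautological pair.

\begin{proposition}\label{prop:spheres}
The map $q_{k,m}$ induces an isomorphism on $\pi_n$ for $n\le2\min(k,m)$.
\end{proposition}
\begin{proof}
Both spaces are simply connected, so we may use free homotopy classes. Surjectivity is Proposition~\ref{prop:range} for $X=S^n$.

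Suppose that the pair defined by $f:S^n\to\Gr_{k,m}$ has unit $1$. The pullbacks of the two bundles in Lemma~\ref{lem:model} are trivial, by \eqref{eq:two} and (B). Choose unitary frames for them and rescale the first vector of each to make its determinant one. This gives a section of the pulled-back principal bundle, so $f=\pi\circ g$ for a map $g:S^n\to\SU(km)$.

Put $d=\min(k,m)$. By (B) we may assume that $g=h\oplus1_{km-d}$ with $h:S^n\to\SU(d)$. Write $h_k=h\oplus1_{k-d}$ and $h_m=h\oplus1_{m-d}$. The map $h_k\otimes1_m$ acts by $h$ on $m$ disjoint blocks of coordinates and fixes the other coordinates. It is thus the pointwise product of $m$ conjugates of $g$ by constant permutation matrices. Since $\UU(km)$ is connected, $h_k\otimes1_m\simeq g^m$ as maps to $\SU(km)$. Likewise $1_k\otimes h_m\simeq g^k$. Hence
\[
 g=(g^m)^b\,(g^k)^a\ \simeq\ h_k^{\,b}\otimes h_m^{\,a}.
\]
The last map takes values in $\SU(k)\otimes\SU(m)$, on which $\pi$ is constant. So $f$ is nullhomotopic.
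\end{proof}

\begin{definition}[{\cite[Definition~3.2]{E}}]
Consider pairs of all coprime types with both ranks greater than one. For $P,P'$ of compatible types $(k,m),(k',m')$, write $P\approx P'$ if $P\otimes I_{k',m'}\cong P'\otimes I_{k,m}$. The set of classes for the equivalence relation generated by $\approx$ is $\FAB(X)$. When $k\mid k'$ and $m\mid m'$, the \emph{amplification} $\Gr_{k,m}\to\Gr_{k',m'}$ is the tensor product with $I_{k'/k,\,m'/m}$.
\end{definition}

\begin{theorem}[Stable classification]\label{thm:stable}
For every finite CW complex $X$, tensor product makes $\FAB(X)$ a group in which passage to the centralizer is inversion, and $u$ induces a natural group isomorphism
\[
 \FAB(X)\ \cong\ \units(X)=[X,\BSU_\otimes].
\]
Let $(k_i,m_i)$ be any coprime types with $k_i\mid k_{i+1}$, $m_i\mid m_{i+1}$ and $k_i,m_i\to\infty$. Then the telescope $T=\Tel_i\Gr_{k_i,m_i}$ represents $\FAB$, and there is a homotopy equivalence $T\to\BSU$ that identifies the stable tensor product with the multiplication of $\BSU_\otimes$.
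\end{theorem}
\begin{proof}
By \eqref{eq:rules}, $u$ defines a natural map on $\FAB(X)$. It is onto by Proposition~\ref{prop:range}. Suppose that $P$ and $P'$, of types $(k,m)$ and $(k',m')$, have the same unit. Choose distinct primes $r,s\ge\dim X$ that do not divide $kmk'm'$, and a pair $Q$ of type $(r,s)$ with this unit. The pairs $P\otimes I_{r,s}$ and $Q\otimes I_{k,m}$ have the same type and unit, so they are isomorphic by Proposition~\ref{prop:range}. Thus $P\approx Q$, and in the same way $P'\approx Q$. This proves injectivity. Any two stable classes have representatives of one large type, which is compatible with itself. By \eqref{eq:rules}, the bijection $u$ takes tensor products to products and centralizers to inverses. In particular both operations are well defined on stable classes.

Amplification preserves the unit, so the maps $q_{k_i,m_i}$ are compatible up to homotopy and extend to a map $q:T\to\BSU$. Since $\pi_nT=\varinjlim_i\pi_n\Gr_{k_i,m_i}$, Proposition~\ref{prop:spheres} and Whitehead's theorem show that $q$ is a homotopy equivalence. The resulting bijection $[X,T]\cong\units(X)\cong\FAB(X)$ sends a map into a stage to the stable class of the pair that it defines. Under $q$, the multiplication of $\BSU_\otimes$ becomes a map $T\times T\to T$ that induces the tensor product on $\FAB(X)$ for every $X$. Taking for $X$ the product of two stages shows that its restriction there classifies the tensor product of the two tautological pairs.
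\end{proof}

\section{Fixed core rank and UHF triviality}\label{sec:uhf}

Fix $k,\ell\ge2$. Put $A=M_{\ell^\infty}=M_\ell\otimes M_\ell\otimes\cdots$, $D=M_k\otimes A$ and $D_N=M_k\otimes M_\ell^{\otimes N}\subset D$. The normalized trace on the remaining factors gives conditional expectations $E_N:D\to D_N$. They converge to the identity uniformly on compact sets. Only Theorem~\ref{thm:criterion} requires $k$ and $\ell$ to be coprime.

The next lemma corrects the projection of a dilation, a device familiar from Christensen's perturbation theory \cite{Christensen}. Unlike the corrections of matrix units in \cite{obstruct,lax}, it involves no choice of frame and so applies to a bundle at once.

\begin{lemma}\label{lem:correct}
Let $\varphi:\Bun\to X\times D$ be an embedding of an $M_k$-bundle. For large $N$ there are embeddings $\varphi_N:\Bun\to X\times D_N$ that converge uniformly to $\varphi$. They agree with $\varphi$ over every point at which $\varphi$ takes values in $D_N$.
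\end{lemma}
\begin{proof}
Give $\Bun$ the Hilbert--Schmidt metric and let $\rho:\Bun\to\End(\Bun)$ be left multiplication. Regard $S=k^{-1/2}\varphi$ as a section of $\Bun^\vee\otimes D$. In a local basis of matrix units it is the row $(k^{-1/2}\varphi(e_{ij}))$ of length $k^2$. We have $SS^*=1$ and $S\rho(c)=\varphi(c)S$. Hence $p=S^*S$ is a projection in $\End(\Bun)\otimes D$ that commutes with $\rho(\Bun)$.

Apply $E_N$ to the entries. The self-adjoint section $E_N(p)$ still commutes with $\rho(\Bun)$ and tends uniformly to $p$. For large $N$ the same holds for its spectral projection $p_N$ above $1/2$. The row $R=E_N(S)p_N$ tends to $S$. So for large $N$ the row $S_N=(RR^*)^{-1/2}R$ is defined, tends to $S$ and satisfies $S_NS_N^*=1$. The projections $S_N^*S_N\le p_N$ both tend to $p$, and are therefore eventually equal. Since $p_N$ commutes with $\rho(\Bun)$, the formula $\varphi_N(c)=S_N\rho(c)S_N^*$ then defines an embedding, and $\varphi_N\to\varphi$. Where $\varphi$ takes values in $D_N$ we have $p_N=p$ and $S_N=S$.
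\end{proof}

\begin{theorem}[Embedding criterion]\label{thm:criterion}
Let $k$ and $\ell$ be coprime. The following properties of an $M_k$-bundle $\Bun$ are equivalent.
\begin{enumerate}
\item It embeds in $\underline M_{km}$ for some $m$ coprime to $k$.
\item It is isomorphic to $\End(V)$, where $V$ is special-unitary of rank $k$ and $[V]\in k\,\units(X)$.
\item It embeds in $\underline M_{k\ell^N}$ for some $N$.
\item The unital algebra bundle $\Bun\otimes A$ is isomorphic to $X\times D$.
\end{enumerate}
Such a bundle embeds in $\underline M_{ks}$ whenever $s\ge1$ and $2s\ge\dim X$.
\end{theorem}
\begin{proof}
Section~\ref{sec:factors} gives (1)$\Rightarrow$(2), Lemma~\ref{lem:correct} gives (4)$\Rightarrow$(3), and (3)$\Rightarrow$(1) is clear. Assume (2), write $[V]=ku$, and let $2s\ge\dim X$. By (B) there are bundles $W,W'$ of classes $su^{-1},su$, and both $V\otimes W$ and $W\otimes W'$ are trivial. The first trivialization embeds $\Bun$ in $\underline M_{ks}$.

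Now take $s=\ell^N$ with $N\ge1$, and put $\Com=\End(W)$ and $\Com'=\End(W')$. Both $\Bun\otimes\Com$ and $\Com\otimes\Com'$ are trivial, so the Eilenberg swindle gives (4):
\begin{align*}
 \Bun\otimes A&\cong\Bun\otimes(\Com\otimes\Com')\otimes(\Com\otimes\Com')\otimes\cdots\\
 &=(\Bun\otimes\Com)\otimes(\Com'\otimes\Com)\otimes(\Com'\otimes\Com)\otimes\cdots\cong X\times D .
\end{align*}
The infinite products are formed over a cover that trivializes $\Bun$, $\Com$ and $\Com'$. Their transition functions and the displayed isomorphisms are point-norm continuous, because they are isometric and continuous on each finite tensor product.
\end{proof}

Put $F_N=\Emb(M_k,D_N)$, $F=\Emb(M_k,D)$ and $G=\Aut(D)$. The last two proofs follow the outline of \cite[Theorem~4.1]{E}. The vanishing of the homotopy groups of $\Aut(A)$ goes back to Thomsen \cite{Thomsen}. We prove it with the usual flip of two commuting matrix algebras.

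\begin{lemma}\label{lem:frames}
The inclusion and restriction maps $\Tel_NF_N\to F\leftarrow G$ are weak equivalences.
\end{lemma}
\begin{proof}
For close $\varphi,\psi\in F$, the element $z=\sum_i\psi(e_{i1})\varphi(e_{1i})$ is close to $1$ and intertwines $\varphi$ with $\psi$. The unitary parts $w_t$ of $1-t+tz$ form a path from $1$ to a unitary that conjugates $\varphi$ to $\psi$. This path is continuous in $(\varphi,\psi)$ and constant when $\varphi=\psi$. By Lemma~\ref{lem:correct}, any family $X\to F$ can therefore be conjugated into $F_N$, for all large $N$, along a path of unitaries starting at $1$. Members already in $F_N$ do not move. Applied to spheres and discs, this proves the first weak equivalence. In particular $F$ is connected.

The unitaries $w_1$ show that the orbits of $G$ in $F$ are open, so there is only one. They also give local sections of $G\to F$. This map is thus a principal bundle whose group is the stabilizer $\id\otimes\Aut(A)$. It remains to contract an arbitrary family $\alpha:S^n\to\Aut(A)$ to the identity.

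Let $\varphi$ be the restriction of $\alpha$ to the first factor $M_\ell$. By the first paragraph with $k=\ell$, we may assume that $\varphi$ takes values in a fixed finite number of factors. It then commutes with the inclusion $\psi$ of a later factor. The self-adjoint unitary $v=\sum_{i,j}\varphi(e_{ij})\psi(e_{ji})$ exchanges $\varphi$ and $\psi$, and the path $\exp(\pi\sqrt{-1}\,t(1-v)/2)$ joins $1$ to $v$. Compose $\alpha$ with conjugation along this path, and then along the corresponding path for $\psi$ and the inclusion of the first factor. This deforms $\alpha$ to a family $\id_{M_\ell}\otimes\alpha'$. Repeat with $\alpha'$ on the remaining factors, and so on, finishing the $r$th deformation at time $1-2^{-r}$. From that time the first $r$ factors stay fixed. The homotopy therefore extends continuously by the identity at time $1$.
\end{proof}

\begin{theorem}[The homotopy fibre]\label{thm:fibre}
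Let $\iota:\PU(k)\to G$ send $\alpha$ to $\alpha\otimes\id_A$. There is a natural weak equivalence over $B\PU(k)$
\[
 \Tel_N\Gr_{k,\ell^N}\ \simeq\ \hofib\bigl(B\iota:B\PU(k)\to BG\bigr).
\]
\end{theorem}
\begin{proof}
The group $\Gamma=\PU(k)$ acts by precomposition on $F_N$, $F$ and $G$, and the maps in Lemma~\ref{lem:frames} are equivariant. Their Borel constructions give
\[
 \Tel_N\Gr_{k,\ell^N}\longleftarrow(\Tel_NF_N)_{h\Gamma}
 \longrightarrow F_{h\Gamma}\longleftarrow G_{h\Gamma}.
\]
The map $F_N\to\Gr_{k,\ell^N}$ is the principal frame bundle of the tautological core. Hence the first arrow is a weak equivalence, under which the projection to $B\Gamma$ classifies that core. The other two arrows are maps of bundles over $B\Gamma$ and are weak equivalences on fibres. Finally, $G_{h\Gamma}$ is the principal $G$-bundle induced from $E\Gamma$ along $\iota$. It is thus the pullback of $EG$ along $B\iota$, which is the homotopy fibre.
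\end{proof}

\begin{thebibliography}{99}
\bibitem{Atiyah} M.\,F. Atiyah, \emph{$K$-Theory}, Benjamin, New York, 1967.
\bibitem{Christensen} E. Christensen, \emph{Perturbations of operator algebras}, Invent. Math. \textbf{43} (1977), 1--13.
\bibitem{DP} M. Dadarlat and U. Pennig, \emph{A Dixmier--Douady theory for strongly self-absorbing $C^*$-algebras}, J. Reine Angew. Math. \textbf{718} (2016), 153--181.
\bibitem{floating} A.\,V. Ershov, \emph{Floating bundles and their applications}, \texttt{arXiv:math/0102054}.
\bibitem{E} A.\,V. Ershov, \emph{Embeddable matrix-algebra bundles, tensor units and UHF stabilization}, \texttt{arXiv:math/0301151}, revised version.
\bibitem{obstruct} A.\,V. Ershov, \emph{Topological obstructions to embedding a matrix algebra bundle into a trivial one}, \texttt{arXiv:0807.3544}, version of November 2026.
\bibitem{bordism} A.\,V. Ershov, \emph{A bordism theory related to matrix Grassmannians}, \texttt{arXiv:1010.0646}, revised version.
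\bibitem{lax} A.\,V. Ershov, \emph{Strict lax algebra bundles and coherent descent}, \texttt{arXiv:2004.05710}, version of December 2026.
\bibitem{Husemoller} D. Husemoller, \emph{Fibre Bundles}, 3rd ed., Springer, New York, 1994.
\bibitem{Thomsen} K. Thomsen, \emph{The homotopy type of the group of automorphisms of a UHF-algebra}, J. Funct. Anal. \textbf{72} (1987), 182--207.
\end{thebibliography}
\end{document}
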